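\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coulomb energy of determinantal point processes]{Coulomb energy of determinantal point processes and the Lieb--Oxford bound for exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much the repulsion of a determinantal point process in $\R^3$ can lower its expected Coulomb energy. The gain is the exchange energy of quantum chemistry. Perdew, Ruzsinszky, Sun and Burke conjectured that it is at most $C\int\rho^{4/3}$, where $\rho$ is the intensity and $C\approx1.092$ is the optimal constant for a single point. We prove the inequality with $C\approx 1.123$, improving the value $1.249$ of Lewin, Lieb and Seiringer. For kernels spanned by radial functions we obtain the conjectured constant; the general conjecture remains open. The main tool is a Gagliardo--Nirenberg inequality for positive matrices of arbitrary size, which we prove by moving planes in the Loewner order.
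\end{abstract}

\maketitle

\section{Introduction}

We consider random configurations of points in $\R^3$ drawn from a determinantal process. Our aim is a lower bound for their expected Coulomb energy that depends only on the first intensity of the process.

\subsection{Coulomb energy}
The Coulomb energy of a finite configuration $x=(x_1,\dots,x_n)$ is
\[
E(x)=\sum_{i<j}\frac1{|x_i-x_j|}.
\]
For a density $\rho\ge0$ the corresponding continuous energy is
\[
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\]
The Lieb--Oxford inequality \cite{LO} says that every point process with first intensity $\rho\in L^1\cap L^{4/3}$ satisfies
\begin{equation}\label{eq:LO}
\mathbb E\,E(x)\ge D(\rho)-C\int\rho^{4/3},
\end{equation}
with a universal constant $C$. The value $1.68$ of \cite{LO} was lowered to $1.58$ in \cite{LLS22}, and the recent preprint \cite{Ion} goes below the ion-sphere value $1.4508$. Little room is left for general processes, since $C$ cannot be smaller than $1.4442$, see \cite{CP,LLS19}.

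\subsection{Determinantal processes}
We refer to \cite[Chap.~4]{HKPV} for the following facts. By a \emph{kernel} we mean a function
\[
K(x,y)=\sum_j\lambda_ju_j(x)\overline{u_j(y)},\qquad 0\le\lambda_j\le1,\quad\sum_j\lambda_j<\infty,
\]
where the $u_j$ are orthonormal in $L^2(\R^3)$. Each kernel defines a point process with joint intensities $\det(K(x_i,x_j))$. Its first intensity is $\rho=\sum_j\lambda_j|u_j|^2$. When $K$ is a projection of rank $n$, the process describes the positions of $n$ fermions in a Slater determinant. The second intensity gives
\begin{equation}\label{eq:two}
\mathbb E\,E(x)=D(\rho)-\Ex(K),\qquad
\Ex(K)=\frac12\iint\frac{|K(x,y)|^2}{|x-y|}\,dx\,dy,
\end{equation}
and $-\Ex(K)$ is known as the exchange energy.

Beltr\'an, Marzo and Ortega-Cerd\`a \cite{BMO} used the spherical analogue of \eqref{eq:two} to turn the search for processes of low energy into an extremal problem for a quadratic functional of the kernel. They showed in this way that the harmonic ensemble has the least expected Riesz $2$-energy among isotropic projection kernels with the same trace. We take the same point of view, but we allow all kernels. The symmetry, which is a hypothesis in \cite{BMO}, has to be produced here by the proof.

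\subsection{The exchange conjecture}
Let $C_{\rm ex}$ be the best constant in \eqref{eq:LO} for determinantal processes, that is,
\[
C_{\rm ex}=\sup_K\frac{\Ex(K)}{\int\rho^{4/3}} .
\]
Projections of rank one give the lower bound
\begin{equation}\label{eq:C1}
C_1=\sup\Bigl\{\frac{D(p)}{\int p^{4/3}}:\ p\ge0,\ 0<\int p\le1\Bigr\}\approx1.092,
\end{equation}
which was computed in \cite{GBH,LO}. The following conjecture was proposed by Perdew, Ruzsinszky, Sun and Burke \cite{PRSB} for the determinants that arise in density functional theory, see also \cite{PS,LLS22}.

\begin{conjecture}\label{conj}
$C_{\rm ex}=C_1$.
\end{conjecture}

The conjectured bound is one of the constraints built into the SCAN functional \cite{SRP}. The best upper bound so far, $C_{\rm ex}\le1.2490$, is due to Lewin, Lieb and Seiringer \cite{LLS22}. It rests on the two properties
\begin{equation}\label{eq:neg}
|K(x,y)|^2\le\rho(x)\rho(y),\qquad\int|K(x,y)|^2\,dy\le\rho(x).
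\end{equation}
These alone cannot give less than $\frac32(\pi/6)^{1/3}\approx1.209$. Indeed, for $\rho=1$ on a large set they allow $|K(x,\cdot)|^2$ to be the indicator of the ball of volume one centered at $x$.

\subsection{The Gagliardo--Nirenberg inequality}
Let $Q$ be the positive, radial and decreasing solution of
\begin{equation}\label{eq:Q}
-\Delta Q+Q=Q^{7/3}\quad\text{in }\R^3 .
\end{equation}
It is smooth, and both $Q$ and $Q'$ decay exponentially \cite{BL}. The number
\[
S_1=\frac35\Bigl(\int Q^2\Bigr)^{2/3}
\]
is the best constant in the inequality $\int|\nabla v|^2\ge S_1\int|v|^{10/3}$ for $\int|v|^2\le1$, see \cite{We}. Its numerical value is $S_1\approx9.578$, see \cite{Lieb}.

\subsection{Notation}
We write $\Hn$ for the Hermitian $n\times n$ matrices, $\id$ for the identity, and $A\preceq B$ (or $A\prec B$) if $B-A$ is positive semidefinite (or definite). Matrices carry the inner product $\langle A,B\rangle=\tr A^*B$ and its norm $\|\cdot\|$. The map $A\mapsto|A|$ is $1$-Lipschitz on $\Hn$ for this norm.

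For a $C^1$ function $g$ we put $g[a,b]=(g(a)-g(b))/(a-b)$ and $g[a,a]=g'(a)$. In a basis where $A$ is diagonal with entries $a_i$, the derivative of $A\mapsto g(A)$ is
\begin{equation}\label{eq:DK}
\bigl(Dg(A)[B]\bigr)_{ij}=g[a_i,a_j]\,B_{ij}.
\end{equation}
If $g(t)=t^\alpha$ with $0<\alpha<1$, then $g$ is operator concave and the matrix $(g[a_i,a_j])$ is positive semidefinite for all $a_i>0$. See \cite[Chap.~V]{Bh}. Finally, for a function $V$ with values in $\Hn$ we set $T(V)=\sum_{k=1}^3\int\|\partial_kV\|^2$.

\section{Main results}

\subsection{Expected Coulomb energy}
Our bounds involve the constants
\[
S_0=\frac{9(36\pi)^{2/3}}{16\sqrt2}\approx9.302,\qquad S_*=\sqrt{S_0S_1}\approx9.439,
\]
and
\[
C_*=\frac{27\pi}{8S_*}\approx1.123 .
\]

\begin{theorem}\label{th:main}
Every kernel $K$ satisfies $\Ex(K)\le C_*\int\rho^{4/3}$. Hence, if $x$ is drawn from a determinantal process with kernel $K$ and $\rho\in L^{4/3}$, then
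\[
\mathbb E\,E(x)\ge D(\rho)-C_*\int\rho^{4/3}.
\]
\end{theorem}

This falls short of Conjecture~\ref{conj}. It determines $C_{\rm ex}$ to within $3\%$, and it removes about four fifths of the gap between $C_1$ and the bound of \cite{LLS22}.

\begin{remark}
The decimal value of $C_*$ relies on the numerical value of $S_1$. All our proofs also work with $S_0$ in place of $S_*$, see Remark~\ref{rk:S0}. This gives the closed bound
\[
C_{\rm ex}\le\sqrt2\,(\pi/6)^{1/3}<1.14 .
\]
\end{remark}

For electrons the $u_j$ are orthonormal in $L^2(\R^3;\C^2)$. Then $K(x,y)$ is a $2\times2$ matrix, $|K(x,y)|^2$ is replaced by $\|K(x,y)\|^2$ in the definition of $\Ex(K)$, and $K(x,x)$ is the spin density matrix.

\begin{corollary}\label{cor:spin}
Every kernel with spin satisfies
\[
\Ex(K)\le C_*\int\tr K(x,x)^{4/3}\,dx .
\]
In the unpolarized case $K(x,x)=\frac12\rho(x)\id$ the right-hand side equals $2^{-1/3}C_*\int\rho^{4/3}$.
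\end{corollary}

These constants are usually quoted as multiples of Dirac's constant $\frac32(3/4\pi)^{1/3}$, which corresponds to the free Fermi gas. Table~\ref{tab:const} gives both normalizations.

\begin{table}[ht]
\caption{Bounds for $C_{\rm ex}$}\label{tab:const}
\begin{tabular}{|l|c|c|}\hline
 & Constant & Multiple of Dirac's\\ \hline
Free Fermi gas (lower bound) & $0.931$ & $1$\\
One point (lower bound) & $1.092$ & $1.174$\\
Theorem~\ref{th:main} (upper bound) & $1.123$ & $1.207$\\
\cite{LLS22} (upper bound) & $1.249$ & $1.342$\\ \hline
\end{tabular}
\end{table}

\subsection{Optimality for radial kernels}
When the functions that span the kernel are radial, no number of points does better than one.

\begin{theorem}\label{th:radial}
If all the $u_j$ are radial, then $\Ex(K)\le C_1\int\rho^{4/3}$. The constant is optimal.
\end{theorem}

\subsection{Matrix densities}
To go beyond \eqref{eq:neg} we use that $|K(x,y)|^2$ is the inner product of two positive matrices, one attached to $x$ and the other to $y$.

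\begin{definition}
A \emph{matrix density} is an integrable map $P:\R^3\to\Hn$ with $P\succeq0$ and $\int P\preceq\id$. Its energy is
\[
D(P)=\frac12\iint\frac{\tr P(x)P(y)}{|x-y|}\,dx\,dy .
\]
\end{definition}

Kernels of finite rank give matrix densities whose values have rank at most one. It is important for the proof that we drop this restriction on the values.

\begin{theorem}\label{th:matrix}
For every $n$, every matrix density satisfies
\[
D(P)\le C_*\int\tr P^{4/3}.
\]
\end{theorem}

We deduce Theorem~\ref{th:matrix} from the following local inequality.

\begin{theorem}\label{th:GN}
For every $n$ and every $V\in H^1(\R^3;\Hn)$ with $V\succeq0$ and $\int V^2\preceq\id$,
\[
T(V)\ge S_*\int\tr V^{10/3}.
\]
\end{theorem}

The case $n=1$ shows that $S_*$ is within $1.5\%$ of the best constant. For rectangular matrices the analogous statement contains the Lieb--Thirring inequality, whose constant is at most the semiclassical value $\frac35(6\pi^2)^{2/3}\approx9.116$, see \cite{Lieb}. So it is essential in Theorem~\ref{th:GN} that $V$ be Hermitian.

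Several known ideas enter the proofs. The passage from a Coulomb inequality to a Gagliardo--Nirenberg inequality is a stationary, matrix-valued version of the fast diffusion argument of Carlen, Carrillo and Loss \cite{CCL}, with a different exponent. The reduction to radial functions follows the moving plane method \cite{GNN,BN}, combined with a null eigenvector condition as in Hamilton's maximum principle \cite{Ha}. That condition holds here because the Loewner matrices of $t^p$ are conditionally positive for $2\le p\le3$, see \cite{BS}. In the radial case we complete a square with a matrix-valued logarithmic derivative, in the spirit of Benguria and Loss \cite{BeL}. Accumulated density matrices, like $F$ below, have also been used in recent work on the one-dimensional Lieb--Thirring conjecture. For that problem the sharp constants are now known to be independent of the size of the matrices \cite{OAI}.

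\section{Proofs}

\subsection{Determinantal processes. Theorems~\ref{th:main} and \ref{th:radial}}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:spin}]
Suppose first that $K$ has finite rank $n$. Let $v(x)$ be the matrix whose $j$th row is $\sqrt{\lambda_j}\,u_j(x)$. It has one column, or two if there is spin. Put $P(x)=v(x)v(x)^*$. Then $\int P$ is diagonal with entries $\lambda_j$, so $P$ is a matrix density. As $v(x)^*v(y)$ is the complex conjugate of $K(x,y)$, we have
\begin{equation}\label{eq:PK}
\tr P(x)P(y)=\|K(x,y)\|^2,\qquad\tr P(x)^{4/3}=\tr K(x,x)^{4/3}.
\end{equation}
Theorem~\ref{th:matrix} now gives the result. For a general kernel, the partial sums $K_n$ converge to $K$ almost everywhere and satisfy $K_n(x,x)\preceq K(x,x)$. We conclude by Fatou's lemma.
\end{proof}

The next lemma splits a radial matrix density into $n$ scalar densities.

\begin{lemma}\label{lem:split}
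Let $P$ be a radial matrix density, let $F(r)=\int_{|x|<r}P$, and let $f_1(r)\ge\dots\ge f_n(r)$ be the eigenvalues of $F(r)$. There are radial functions $p_j\ge0$ such that
\[
f_j(r)=\int_{|x|<r}p_j\le 1 .
\]
For almost every $r$ there is an orthonormal basis in which $F(r)$ is diagonal with entries $f_j(r)$ and $P(r)$ has diagonal entries $p_j(r)$. In particular $\sum_jp_j^\alpha\le\tr P^\alpha$ almost everywhere, for each $\alpha\ge1$.
\end{lemma}

\begin{proof}
The ordered eigenvalues are Lipschitz functions of the matrix, so the $f_j$ are absolutely continuous. Put $p_j=f_j'/(4\pi r^2)$. At almost every $r$ all the $f_j$ are differentiable and $F'(r)=4\pi r^2P(r)$. By first order perturbation theory \cite[Theorem II.5.4]{Kato}, the derivatives of the eigenvalues that belong to one eigenspace of $F(r)$ are the eigenvalues of the compression of $F'(r)$ to that eigenspace. We choose a basis that diagonalizes these compressions. The last assertion is Jensen's inequality.
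\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radial}]
As before we may assume that $K$ has finite rank. The matrix density in \eqref{eq:PK} is then radial. By Newton's theorem we may replace $|x-y|^{-1}$ by $\max(|x|,|y|)^{-1}$ in its energy. Hence, by \eqref{eq:C1} and Lemma~\ref{lem:split},
\[
D(P)=\frac12\int_0^\infty\frac{\tr F(r)^2}{r^2}\,dr=\sum_jD(p_j)\le C_1\sum_j\int p_j^{4/3}\le C_1\int\tr P^{4/3}.
\]
By the Riesz rearrangement inequality the supremum in \eqref{eq:C1} may be taken over radial functions, so the constant is optimal.
\end{proof}

\subsection{Matrix densities. Proof of Theorem~\ref{th:matrix}}
Suppose that $C>0$ and that $D(P_0)>C\int\tr P_0^{4/3}$ for some matrix density $P_0$. We have to show that $C\le C_*$.

Since $\tr P_0(x)P_0(y)\ge0$, monotone convergence allows us to assume that $P_0$ is bounded, has compact support and satisfies $\int P_0\prec\id$. Let $B$ be a ball centered at the origin and let $G_B$ be its Dirichlet Green function, normalized by $-\Delta_xG_B(x,y)=4\pi\delta_y$. Then $G_B(x,y)$ increases to $|x-y|^{-1}$ as $B$ grows. For $P\in L^2(B;\Hn)$ with $P\succeq0$ and $\int P\prec\id$, consider
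\begin{align*}
\mathcal F(P)={}&\frac12\iint G_B(x,y)\tr P(x)P(y)\,dx\,dy\\
&-\int\tr\bigl(CP^{4/3}+\eps P^2\bigr)+\eps\log\det\Bigl(\id-\int P\Bigr).
\end{align*}
We fix $B$ so large and $\eps>0$ so small that $\mathcal F(P_0)>0$.

The first term of $\mathcal F$ is at most a constant times $\|P\|_{L^1}\|P\|_{L^2}\le n\|P\|_{L^2}$, and the last one is nonpositive. So a maximizing sequence is bounded in $L^2$, and $\det(\id-\int P)$ stays away from zero along it. The first term is weakly continuous because $G_B\in L^2(B\times B)$, and the other terms are concave and continuous. Therefore $\mathcal F$ has a maximizer $P$. Since $\mathcal F(0)=0$, we have $P\ne0$.

Put
\[
\Phi(x)=\int_BG_B(x,y)P(y)\,dy-\eps\Bigl(\id-\int P\Bigr)^{-1},\qquad\varphi(t)=\tfrac43Ct^{1/3}+2\eps t .
\]
Then $\Phi\in H^2(B)\subset C(\overline B)$, $-\Delta\Phi=4\pi P$, and $\Phi\prec0$ near $\partial B$. Differentiating $\mathcal F$ along the segment from $P$ towards any $P'\succeq0$ in $L^2$ gives
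\[
\int\tr\bigl(\varphi(P)-\Phi\bigr)(P'-P)\ge0 .
\]
Hence $\varphi(P)-\Phi\succeq0$ and $(\varphi(P)-\Phi)P=0$ almost everywhere. This says that $\varphi(P)$ is the positive part of $\Phi$. Thus $P=g(\Phi)$, where $g(a)=\varphi^{-1}(a)$ for $a\ge0$ and $g(a)=0$ for $a<0$. The function $g^{1/3}$ is smooth on $[0,\infty)$ and vanishes at $0$, so $g^{1/2}$ and $g^{2/3}$ belong to $C^1(\R)$. It follows that $V=P^{1/2}$ and $P^{2/3}$ are in $H^1$ and have compact support in $B$.

Let $a>b$, $s=g(a)$ and $t=g(b)$. Then $a-b\ge\frac43C(s^{1/3}-t^{1/3})$. The Cauchy--Schwarz inequality, applied to $\int_t^s\tau^{-1/2}d\tau$, gives the Stroock--Varopoulos inequality
\[
(s^{1/2}-t^{1/2})^2\le\tfrac98(s^{1/3}-t^{1/3})(s^{2/3}-t^{2/3}).
\]
Together they yield
\[
g^{2/3}[a,b]\ge\frac{32C}{27}\,\bigl(g^{1/2}[a,b]\bigr)^2 ,
\]
and by continuity this also holds for $a=b$. We test the equation $-\Delta\Phi=4\pi P$ against $P^{2/3}$. Using \eqref{eq:DK} and then Theorem~\ref{th:GN}, we get
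\begin{align*}
4\pi\int\tr P^{5/3}&=\sum_k\int\bigl\langle\partial_k\Phi,\,Dg^{2/3}(\Phi)[\partial_k\Phi]\bigr\rangle\\
&\ge\frac{32C}{27}\,T(V)\ge\frac{32C}{27}\,S_*\int\tr P^{5/3}.
\end{align*}
As $P\neq0$, this gives $C\le27\pi/(8S_*)=C_*$.\qed

\subsection{The Gagliardo--Nirenberg inequality. Theorem~\ref{th:GN}}
The proof rests on two propositions. In both of them $B$ is the open ball of radius $R$ centered at the origin.

\begin{proposition}\label{prop:sym}
Let $2<p<3$, $c>0$, $\eta>0$ and $\mu\in\Hn$. Suppose that $V\in C^2(\overline B;\Hn)$ satisfies $V\succeq0$, vanishes on $\partial B$ and solves
\begin{equation}\label{eq:EL}
-\Delta V+\mu V+V\mu=cV^p+\eta\id .
\end{equation}
Then $V$ is radial and $V\succ0$ in $B$.
\end{proposition}

\begin{proposition}\label{prop:rad}
Let $V\in C^2(\overline B;\Hn)$ be radial, with $V\succ0$ in $B$, $V=0$ on $\partial B$ and $\int V^2\prec\id$. Let $p_j$ be the functions given by Lemma~\ref{lem:split} for $P=V^2$, and put
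\[
I=\int\tr V^{10/3},\qquad I_0=\sum_j\int p_j^{5/3}.
\]
Then $S_1I_0\le T(V)$ and $S_0I^2\le T(V)I_0$. In particular $T(V)\ge S_*I$.
\end{proposition}

\begin{remark}\label{rk:S0}
Since $I_0\le I$, the second inequality alone gives $T(V)\ge S_0I$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:GN}]
Let $V_0$ be as in the statement. After multiplying it by a scalar cutoff function, we may assume that $V_0\in H^1_0(B)$ for some ball $B$ and that $\int V_0^2\prec\id$. For $3<q<10/3$ and $\eps>0$ consider
\[
\mathcal G(V)=T(V)-S_*\int\tr|V|^q-\eps\int\tr V-\eps\log\det\Bigl(\id-\int V^2\Bigr)
\]
on the set of $V\in H_0^1(B;\Hn)$ with $\int V^2\prec\id$. On this set the scalar Gagliardo--Nirenberg inequality bounds $\int\tr|V|^q$ by a multiple of $T(V)^{3(q-2)/4}$, and the exponent is less than one. By Rellich's theorem $\mathcal G$ has a minimizer $V$. Since $\mathcal G(|V|)\le\mathcal G(V)$, we may take $V\succeq0$.

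The Euler--Lagrange equation of $V$ is \eqref{eq:EL} with
\[
p=q-1,\quad c=\frac{qS_*}2,\quad\eta=\frac\eps2,\quad\mu=\frac\eps2\Bigl(\id-\int V^2\Bigr)^{-1}.
\]
The nonlinearity is locally Lipschitz and has subcritical growth, so elliptic regularity gives $V\in C^2(\overline B)$. By the two propositions, $T(V)\ge S_*\int\tr V^{10/3}$.

Let $\vartheta=\frac34(\frac{10}3-q)$, so that $t^q\le t^{10/3}+\vartheta t^2$ for $t\ge0$. As $\int\tr V^2\le n$, we obtain
\[
\mathcal G(V_0)\ge\mathcal G(V)\ge-S_*\vartheta n-\eps n|B|^{1/2}.
\]
The theorem follows by letting $q\to10/3$ and $\eps\to0$.
\end{proof}

\subsubsection{Moving planes. Proposition~\ref{prop:sym}}
The map $A\mapsto A^p$ is not monotone for $p>1$. The following weaker property is enough.

\begin{lemma}\label{lem:quasi}
Let $2<p<3$ and $0\preceq A,A'\preceq L\id$. Let $\omega$ be the smallest eigenvalue of $A'-A$ and let $\xi$ be a corresponding unit eigenvector. Then
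\[
\xi^*\bigl((A')^p-A^p\bigr)\xi\ge-pL^{p-1}|\omega| .
\]
\end{lemma}

\begin{proof}
Write $A'-A=W+\omega\id$, so that $W\succeq0$ and $W\xi=0$. Let $g(t)=t^p$ and $k(t)=t^{p-2}$. For $a,b>0$,
\[
g[a,b]=a^{p-1}+b^{p-1}+ab\,k[a,b].
\]
Let $Z\succ0$ have eigenvalues $z_i$. By \eqref{eq:DK}, the matrix $Dg(Z)[W]$ is the sum of $Z^{p-1}W+WZ^{p-1}$ and of the entrywise product of $W$ with $(z_iz_jk[z_i,z_j])$. This product is positive semidefinite by Schur's theorem, because $0<p-2<1$. Hence $\xi^*Dg(Z)[W]\xi\ge0$, and by continuity the same holds for $Z\succeq0$. Also $Dg(Z)[\id]=pZ^{p-1}$. It remains to integrate along the segment from $A$ to $A'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Suppose that $V(x_0)\xi=0$ for some $x_0\in B$ and some unit vector $\xi$. Then $\xi^*V\xi$ has a minimum at $x_0$, while its Laplacian there is $-\eta<0$ by \eqref{eq:EL}. This is impossible, so $V\succ0$ in $B$.

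For $0<\lambda<R$ let $\Sigma_\lambda=\{x\in B:x_1>\lambda\}$, and let $x^\lambda$ be the reflection of $x$ in the plane $x_1=\lambda$. Denote by $\omega_\lambda(x)$ the smallest eigenvalue of $V(x^\lambda)-V(x)$. This is a Lipschitz function on $\overline{\Sigma_\lambda}$. It vanishes on the flat part of $\partial\Sigma_\lambda$ and is positive on the rest of the boundary. We claim that
\begin{equation}\label{eq:super}
\Delta\omega_\lambda\le c_0|\omega_\lambda|\quad\text{in }\Sigma_\lambda
\end{equation}
in the sense of distributions, with $c_0$ independent of $\lambda$.

Fix $x_0\in\Sigma_\lambda$ and a unit eigenvector $\xi$ for $\omega_\lambda(x_0)$. The $C^2$ function $\psi(x)=\xi^*(V(x^\lambda)-V(x))\xi$ satisfies $\psi\ge\omega_\lambda$, with equality at $x_0$. By \eqref{eq:EL} and Lemma~\ref{lem:quasi},
\[
\Delta\psi(x_0)=2\omega_\lambda(x_0)\,\xi^*\mu\xi-c\,\xi^*\bigl(V(x_0^\lambda)^p-V(x_0)^p\bigr)\xi\le c_0|\omega_\lambda(x_0)| .
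\]
Take $w\in C^2(\Sigma_\lambda)$ with $\Delta w=c_0|\omega_\lambda|$. The last inequality shows that $\omega_\lambda-w-H-\delta|x|^2$ has no local minimum if $H$ is harmonic and $\delta>0$. So $\omega_\lambda-w$ is superharmonic, which is \eqref{eq:super}.

Testing \eqref{eq:super} against the negative part $\omega_\lambda^-\in H_0^1(\Sigma_\lambda)$ gives
\[
\int|\nabla\omega_\lambda^-|^2\le c_0\int(\omega_\lambda^-)^2 .
\]
By the Faber--Krahn inequality there is $\delta_0>0$, independent of $\lambda$, such that $\omega_\lambda\ge0$ whenever the set $\{\omega_\lambda<0\}$ has measure less than $\delta_0$.

Let $\Lambda$ be the set of $\lambda\in(0,R)$ for which $\omega_\lambda\ge0$ in $\Sigma_\lambda$. It is closed in $(0,R)$, and it contains all $\lambda$ near $R$. If $\lambda\in\Lambda$, the strong maximum principle \cite[Theorem 8.19]{GT} and the boundary values give $\omega_\lambda>0$ in $\Sigma_\lambda$. By continuity, $\{\omega_{\lambda'}<0\}$ has measure less than $\delta_0$ for $\lambda'$ near $\lambda$. So $\Lambda$ is also open, and $\Lambda=(0,R)$.

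Letting $\lambda\to0$ we find $V(-x_1,x_2,x_3)\succeq V(x)$ for $x_1>0$. The same argument applies in every direction, including the opposite one. Hence $V$ is invariant under all reflections that fix the origin.
\end{proof}

\subsubsection{The radial case. Proposition~\ref{prop:rad}}
We keep the notation $P=V^2$, $F$, $f_j$ of Lemma~\ref{lem:split}, and we regard these as functions of $r\in[0,R]$.

\begin{proof}[Proof of the first inequality]
Let $M=\int Q^2$. We multiply $V$ by $\sqrt M$. Then $0<f_j(r)<M$ for $0<r\le R$, and we have to prove that $T(V)\ge\frac35I_0$.

We first define some functions of a variable $f\in(0,M)$. Let $t=t(f)$ be the radius for which $\int_{|x|<t}Q^2=f$, and put
\[
\sigma=-\frac{tQ'(t)}{Q(t)},\qquad y=t^3Q(t)^2,\qquad\ell=4\pi\frac{d\sigma}{df},\qquad\beta=\frac12t^2\,\Pi(t),
\]
where $\Pi$ is the Pohozaev function
\[
\Pi=t^3Q'^2+t^2QQ'+t^3\bigl(\tfrac35Q^{10/3}-Q^2\bigr).
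\]
Equation \eqref{eq:Q} gives $\Pi'=t^2Q^2(\frac45Q^{4/3}-2)$. Since $Q$ decreases, $\Pi'$ can only change sign from positive to negative. As $\Pi$ vanishes at $0$ and at $\infty$, we get $\beta\ge0$. From $t\,df/dt=4\pi y$ and \eqref{eq:Q} we also obtain
\begin{equation}\label{eq:ids}
\begin{gathered}
\ell y=\sigma^2-\sigma+y^{2/3}-t^2,\qquad 2\beta=\ell y^2-\tfrac25y^{5/3},\\
4\pi\frac{d\beta}{df}=\ell y-t^2 .
\end{gathered}
\end{equation}
In particular $\ell\ge\frac25y^{-1/3}$, so $\sigma$ is increasing. Both $\sigma$ and $\beta$ tend to zero with $f$, and $\beta=O(f^{5/3})$.

For every $z\ge0$ we have
\begin{equation}\label{eq:calib}
\ell z^2+(\sigma-\sigma^2)z-\tfrac35z^{5/3}\ge4\pi\frac{d\beta}{df}\,z-2\beta .
\end{equation}
Indeed, by \eqref{eq:ids} the difference of the two sides is
\[
\ell(z-y)^2-\bigl(\tfrac35z^{5/3}-y^{2/3}z+\tfrac25y^{5/3}\bigr).
\]
The tangent bound $z^{2/3}\le\frac23y^{-1/3}z+\frac13y^{2/3}$ shows that the last bracket is at most $\frac25y^{-1/3}(z-y)^2$.

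We now return to $V$. Expanding $\|V'+r^{-1}\sigma(F)V\|^2\ge0$ gives
\[
r^2\|V'\|^2\ge-r\tr\sigma(F)P'-\tr\sigma(F)^2P .
\]
We integrate by parts. The boundary terms vanish and $F'=4\pi r^2P$, so
\[
\frac{T(V)}{4\pi}\ge\int_0^R\Bigl(4\pi r^3\bigl\langle P,D\sigma(F)[P]\bigr\rangle+\tr\bigl(\sigma(F)-\sigma(F)^2\bigr)P\Bigr)dr .
\]
In the basis of Lemma~\ref{lem:split} the inner product equals $\sum_{i,j}\sigma[f_i,f_j]|P_{ij}|^2$. All its terms are nonnegative, and we keep only those with $i=j$. Put $z_j=r^3p_j$, and evaluate $\ell$ and $\sigma$ at $f_j$. Then \eqref{eq:calib} gives
\begin{align*}
\frac{T(V)-\frac35I_0}{4\pi}&\ge\sum_j\int_0^R\bigl(\ell z_j^2+(\sigma-\sigma^2)z_j-\tfrac35z_j^{5/3}\bigr)\frac{dr}{r^3}\\
&\ge\sum_j\int_0^R\frac d{dr}\Bigl(\frac{\beta(f_j)}{r^2}\Bigr)dr=\sum_j\frac{\beta(f_j(R))}{R^2}\ge0 .
\end{align*}
There is no contribution from $r=0$ because $f_j=O(r^3)$.
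\end{proof}

\begin{proof}[Proof of the second inequality]
Here $V$ has its original normalization. Let $h(t)=t^{4/3}$. The operator $Dh(V)$ is selfadjoint by \eqref{eq:DK}, so integration by parts gives
\[
I=\int_0^R\tr F'h(V)\,dr=-\int_0^R\bigl\langle Dh(V)[F],V'\bigr\rangle\,dr .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
I^2\le T(V)\int_0^R\|Dh(V)[F]\|^2\frac{dr}{4\pi r^2}.
\end{equation}

Since $h'$ is concave, for $a,b\ge0$ we have
\[
h[a,b]^2\le\frac{16}9\Bigl(\frac{a+b}2\Bigr)^{2/3}\le\frac{16}9\Bigl(\frac{a^2+b^2}2\Bigr)^{1/3}.
\]
Let $\mathcal M_P$ be the positive operator $A\mapsto\frac12(PA+AP)$ on matrices. By \eqref{eq:DK}, the last inequality implies
\[
\|Dh(V)[F]\|^2\le\frac{16}9\bigl\langle F,\mathcal M_P^{1/3}F\bigr\rangle .
\]
For fixed $F$, the right-hand side is a concave function of $P$, by operator concavity of $t^{1/3}$. It is unchanged if $P$ is conjugated by a unitary matrix that commutes with $F$. We average over the $2^n$ diagonal sign matrices in the basis of Lemma~\ref{lem:split}. This replaces $P$ by its diagonal, and therefore
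\[
\|Dh(V)[F]\|^2\le\frac{16}9\sum_jf_j^2p_j^{1/3}.
\]
In the variable $s=\frac43\pi r^3$ we have $df_j/ds=p_j$ and $(4\pi r^2)^3=36\pi s^2$. From \eqref{eq:CS} and Lemma~\ref{lem:scalar} below we conclude that
\[
I^2\le\frac{16\,T(V)}{9(36\pi)^{2/3}}\sum_j\int_0^{|B|}s^{-4/3}f_j^2p_j^{1/3}\,ds\le\frac{T(V)I_0}{S_0}.\qedhere
\]
\end{proof}

\subsubsection{An inequality in one variable}
It only remains to prove the following estimate.

\begin{lemma}\label{lem:scalar}
Let $f:[0,s_1]\to[0,1]$ be Lipschitz and nondecreasing, with $f(0)=0$ and $f(s)>0$ for $s>0$. Then
\[
\int_0^{s_1}s^{-4/3}f^2(f')^{1/3}\,ds\le\sqrt2\int_0^{s_1}(f')^{5/3}\,ds .
\]
\end{lemma}

\begin{remark}
The function $f=s/(1+s)$ shows that $\sqrt2$ cannot be replaced by less than $7/5$. The slightly larger constant $3^{1/3}$ needs no computation. Indeed, H\"older's inequality bounds the left-hand side by $(\int ff')^{1/3}(\int s^{-2}f^{5/2})^{2/3}$, and Bliss's inequality \cite{Bl} states that $\int s^{-2}f^{5/2}\le\sqrt6\,(\int(f')^{5/3})^{3/2}$. This would give Theorem~\ref{th:main} with a constant close to $1.134$.
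\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Let $\nu=1/(5\sqrt2)<0.14143$. We multiply $f$ by $\nu^{3/2}$ and put $v=f^{2/3}\in[0,\nu]$ and $z=sf'/f$. The claim becomes
\begin{equation}\label{eq:goal}
\int_0^{s_1}(f/s)^{5/3}\bigl(z^{5/3}-5vz^{1/3}\bigr)\,ds\ge0 .
\end{equation}

Suppose that $y:[0,\nu]\to(0,1]$ is continuous and piecewise $C^1$, and that
\begin{equation}\label{eq:ode}
\tfrac23v\,(y^{4/3}+v)\,\frac{dy}{dv}\le y^{4/3}(1-y)-v(1+7y).
\end{equation}
Put $\gamma(v)=y^{5/3}+5vy^{1/3}$. The function $z\mapsto z^{5/3}-5vz^{1/3}$ is convex, so it lies above its tangent at $y$. This gives
\[
z^{5/3}-5vz^{1/3}\ge-\tfrac23\gamma+\tfrac53\bigl(y^{2/3}-vy^{-2/3}\bigr)z\ge-\tfrac23\gamma+\bigl(\tfrac53\gamma+\tfrac23v\gamma'\bigr)z,
\]
where the second inequality is a rearrangement of \eqref{eq:ode}. Hence the integrand in \eqref{eq:goal} is at least the derivative of $s^{-2/3}f^{5/3}\gamma(f^{2/3})$. This function is nonnegative and tends to zero as $s\to0$, so \eqref{eq:goal} follows.

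We define $y(v)$ as the inverse of
\[
v=(1-y)(a+by),\qquad0\le y\le1,
\]
where $a$ and $b$ take the values in Table~\ref{tab:cert} on each interval $[y_0,y_1]$. The function $v$ is continuous and decreases from $0.14143$ to $0$, with $dv/dy=-(a-b+2by)$. After substitution, \eqref{eq:ode} reduces to $H(y)\ge0$, where
\begin{align*}
H(y)={}&y^{4/3}(5a-3b+8by)\\
&-(a+by)\bigl(a-3b+(23a-17b)y+44by^2\bigr).
\end{align*}

\begin{table}[ht]
\caption{The coefficients $a$ and $b$ are exact. The last three columns are rational numbers, rounded to two significant digits.}\label{tab:cert}
\small
\begin{tabular}{|c|l|l|c|c|c|}\hline
$[y_0,y_1]$ & $a$ & $b$ & $H(y_1)$ & $H'(y_1)$ & $H''(y_1)$\\ \hline
$[0,0.3^3]$ & $0.14143$ & $0.058$ & $0.000059$ & $-0.12$ & $2.1$\\
$[0.3^3,0.4^3]$ & $0.141241$ & $0.065$ & $0.00011$ & $-0.067$ & $0.91$\\
$[0.4^3,0.5^3]$ & $0.140921$ & $0.07$ & $0.000049$ & $-0.027$ & $0.43$\\
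$[0.5^3,0.6^3]$ & $0.140671$ & $0.072$ & $0.000089$ & $-0.00047$ & $0.20$\\ \hline
$[y_0,y_1]$ & $a$ & $b$ & $H(y_0)$ & $H'(y_0)$ & $H(y_1)$\\ \hline
$[0.6^3,0.8^3]$ & $0.140671$ & $0.072$ & $0.000089$ & $-0.00047$ & $0.0035$\\
$[0.8^3,0.9^3]$ & $0.143487$ & $0.0665$ & $0.00026$ & $0.023$ & $0.0029$\\
$[0.9^3,1]$ & $0.1482255$ & $0.06$ & $0.00016$ & $0.024$ & $0.00054$\\ \hline
\end{tabular}
\end{table}

In every row $5a-3b\ge0.48$, $8b\le0.58$ and $264b^2\ge0.88$. The weighted inequality between the arithmetic and geometric means gives $y^{-2/3}\le\frac15y^{-5/3}+1$. Therefore
\[
H'''(y)=-\tfrac8{27}(5a-3b)y^{-5/3}+\tfrac{28}{27}\,8b\,y^{-2/3}-264b^2<0\qquad(y>0).
\]
It follows that, for $y\le y_1$, the function $H$ lies above its Taylor polynomial of degree two at $y_1$. In the first four rows $H(y_1)>0$, $H'(y_1)<0$ and $H''(y_1)>0$, so this polynomial is positive for $y\le y_1$.

For the last three rows let $H_2$ be the quadratic polynomial that agrees with $H$ and $H'$ at $y_0$ and with $H$ at $y_1$. For $y\in[y_0,y_1]$ and some intermediate point $\zeta$,
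\[
H(y)-H_2(y)=\tfrac16H'''(\zeta)(y-y_0)^2(y-y_1)\ge0 .
\]
The coefficients of $H_2$ in the Bernstein basis of $[y_0,y_1]$ are
\[
H(y_0),\qquad H(y_0)+\tfrac12(y_1-y_0)H'(y_0),\qquad H(y_1).
\]
All of them are positive by the table; in the fifth row the middle one exceeds $10^{-5}$. Thus $H>0$ on each of the seven intervals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMO} C. Beltr\'an, J. Marzo and J. Ortega-Cerd\`a, \emph{Energy and discrepancy of rotationally invariant determinantal point processes in high dimensional spheres}, J. Complexity 37 (2016), 76--109.

\bibitem{BeL} R. Benguria and M. Loss, \emph{A simple proof of a theorem of Laptev and Weidl}, Math. Res. Lett. 7 (2000), 195--203.

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

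\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{BS} R. Bhatia and T. Sano, \emph{Loewner matrices and operator convexity}, Math. Ann. 344 (2009), 703--716.

\bibitem{Bl} G. A. Bliss, \emph{An integral inequality}, J. London Math. Soc. 5 (1930), 40--46.

\bibitem{CCL} E. A. Carlen, J. A. Carrillo and M. Loss, \emph{Hardy--Littlewood--Sobolev inequalities via fast diffusion flows}, Proc. Natl. Acad. Sci. USA 107 (2010), 19696--19701.

\bibitem{CP} C. Cotar and M. Petrache, \emph{Equality of the jellium and uniform electron gas next-order asymptotic terms for Coulomb and Riesz potentials}, arXiv:1707.07664.

\bibitem{GBH} S. R. Gadre, L. J. Bartolotti and N. C. Handy, \emph{Bounds for Coulomb energies}, J. Chem. Phys. 72 (1980), 1034--1038.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

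\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Ha} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, Amer. Math. Soc., 2009.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LLS19} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Floating Wigner crystal with no boundary charge fluctuations}, Phys. Rev. B 100 (2019), 035127.

\bibitem{LLS22} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Improved Lieb--Oxford bound on the indirect and exchange energies}, Lett. Math. Phys. 112 (2022), article 92.

\bibitem{Lieb} E. H. Lieb, \emph{The stability of matter}, Rev. Modern Phys. 48 (1976), 553--569.

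\bibitem{LO} E. H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. 19 (1981), 427--439.

\bibitem{Ion} \emph{The Lieb--Oxford constant lies below the ion-sphere value}, preprint, 2026, arXiv:2612.12980.

\bibitem{OAI} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring inequalities for matrix potentials}, preprint, 2026, github.com/openai/math.

\bibitem{PRSB} J. P. Perdew, A. Ruzsinszky, J. Sun and K. Burke, \emph{Gedanken densities and exact constraints in density functional theory}, J. Chem. Phys. 140 (2014), 18A533.

\bibitem{PS} J. P. Perdew and J. Sun, \emph{The Lieb--Oxford lower bounds on the Coulomb energy, their importance to electron density functional theory, and a conjectured tight bound on exchange}, in The Physics and Mathematics of Elliott Lieb, EMS Press, 2022.

\bibitem{SRP} J. Sun, A. Ruzsinszky and J. P. Perdew, \emph{Strongly constrained and appropriately normed semilocal density functional}, Phys. Rev. Lett. 115 (2015), 036402.

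\bibitem{We} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
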